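\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sh}{\mathsf h}
\newcommand{\sk}{\mathsf k}
\newcommand{\Cev}{C^\infty_{\mathrm{ev}}}
\newcommand{\Aphg}{\mathcal A_{\mathrm{phg}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

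\title{The X-ray transform on simple asymptotically hyperbolic manifolds: lossless estimates, isomorphism properties and the role of evenness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We invert the weighted normal operators of the geodesic X-ray transform on every simple asymptotically hyperbolic manifold, in all dimensions and for the full range of weights. We prove two-sided estimates without loss in an explicit scale of Hilbert spaces, and bijectivity between spaces of polyhomogeneous functions. We also show that these operators are isomorphisms of the space of even smooth functions if and only if the metric is even. Eptaminitakis, Monard and Zou had obtained this isomorphism on the Poincar\'e disk. As consequences, we find the decay rate of the singular values and prove that the backprojection is surjective on polyhomogeneous functions.
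\end{abstract}

\section{Introduction}

Let $M$ be a compact manifold with boundary, of dimension $n+1\ge2$, whose interior $M^\circ$ carries a simple asymptotically hyperbolic (AH) metric $g$. The oriented geodesics of $g$ form a manifold $\G\cong T^*\partial M$. This article concerns the \emph{geodesic X-ray transform} and its \emph{backprojection},
\[
If(\ell)=\int_\ell f\,ds_g,\qquad I^\sharp G(z)=\int_{S_zM^\circ}G(\ell_{z,\xi})\,dS_z(\xi),
\]
where $\ell_{z,\xi}\in\G$ passes through $z$ in the direction $\xi$.

On hyperbolic space there are explicit inversion formulas, see e.g.\ \cite{BCT}. In variable curvature, injectivity is due to Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU}. Eptaminitakis \cite{Ep} extended it to weighted $L^2$ spaces, and proved stability estimates for $I^\sharp I$ in the $0$-Sobolev spaces $x^\delta H_0^s$, $|\delta|<n/2$. Forward mapping properties on polyhomogeneous functions appear in \cite{EMZ2,EGr}. In \cite{EGr}, Eptaminitakis and Grebnev also show that $I^\sharp I$ is onto for the same weights $\delta$, and that every polyhomogeneous function is the backprojection of a function with a partial expansion at infinity.

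Much more is known on the Poincar\'e disk. There, Eptaminitakis, Monard and Zou \cite{EMZ} introduced weighted normal operators indexed by $\gamma>-1$, and proved that each is an isomorphism of the space $\Cev$ of even smooth functions \cite[Theorem 2.17]{EMZ}. Their upper and lower estimates are stated in a scale of wedge Sobolev spaces and differ by $|\gamma|$ derivatives. The proof transfers results on the Euclidean disk \cite{Lo,Mo,MMZ} by projective equivalence, so it depends on an explicit singular value decomposition. For the corresponding questions on compact simple manifolds, see \cite{MNP,MM}.

We extend this theory to all simple AH manifolds, and determine which part of it needs an assumption on the metric at infinity. The following hold for every $n\ge1$ and every $\gamma>-1$.

$\bullet$ Theorem \ref{thm:sob} gives two-sided estimates with no loss, and Hilbert spaces between which the normal operator is an isomorphism.

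$\bullet$ Theorem \ref{thm:even} shows that the normal operator is an isomorphism of $\Cev(M)$, and at every level of the Sobolev scale, exactly when $g$ is even.

$\bullet$ Theorem \ref{thm:phg} gives the substitute for arbitrary $g$, a bijection between spaces of polyhomogeneous functions.

$\bullet$ Corollary \ref{cor:sv} gives the order of the singular values, which changes at $\gamma=-1/(n+1)$.

$\bullet$ Corollary \ref{cor:back} extends the surjectivity result \cite[Corollary 2.19]{EMZ}. It also provides the fully polyhomogeneous preimages whose existence is suggested after \cite[Theorem 4]{EGr}.

In place of projective equivalence, we match the $g$-geodesic through two points with the Euclidean chord through the same points. This writes the normal operator as a Euclidean one with an amplitude. The main estimate, Proposition \ref{prop:chord}, says that the averages of a function over chords control a negative Sobolev norm of its restrictions to chords. The order of that norm is just good enough for the singular amplitudes produced by non-even metrics. From the analysis of $I$ in variable curvature we use the injectivity theorem of \cite{Ep}. Our treatment of even metrics follows the projective compactification of \cite{EG2}, and the Mellin argument in Section \ref{sec:phg} is of the kind used in \cite{Ep,MM,Ha}.

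\section{Main results}\label{sec:main}

\subsection{Preliminaries}

\subsubsection{The geometry}

A metric $g$ on $M^\circ$ is AH if, for a boundary defining function (bdf) $\rho$, the tensor $\rho^2g$ extends to a smooth metric on $M$ for which $|d\rho|=1$ on $\partial M$. It is \emph{simple} if it is non-trapping and no nonzero Jacobi field tends to zero at both ends of a geodesic. In that case $M$ is diffeomorphic to a closed ball and there are no conjugate points \cite[Section 5]{GGSU}. Nor can a nonzero Jacobi field vanish at a point and tend to zero at one end, by \cite{Eb}; see \cite{EG1}.

Choose a geodesic bdf $\tilde x$ and put $x=2\tilde x/(1+\tilde x^2)$ near $\partial M$. On a collar $[0,\eps)_x\times\partial M_y$ we then have
\begin{equation}\label{eq:nf}
g=\frac{dx^2}{x^2(1-x^2)}+\frac{h_x}{x^2},
\end{equation}
with $h_x$ a smooth family of metrics on $\partial M$. The metric $g$ is \emph{even} if the Taylor series of $h_x$ at $x=0$ has no odd terms. The same condition on smooth functions defines $\Cev(M)$.

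By uniqueness of collars, we may identify $M$ with the hemisphere
\[
\{(z,x)\in\R^{n+1}\times[0,\infty):|z|^2+x^2=1\}
\]
so that $z=\sqrt{1-x^2}\,y$ near $\partial M=\Sph^n$. This extends $x$ to $M$. Points are labeled by $z$ in the closed unit ball $\overline\B$, and $\Cev(M)=C^\infty(\overline\B)$. The round metric divided by $x^2$ is a hyperbolic metric $g_0$ of the form \eqref{eq:nf}, whose geodesics are the chords of $\B$.

\subsubsection{The normal operators}

Let $d\Sigma$ be the symplectic measure on $\G$. By Santal\'o's formula \cite[Lemma 3.6]{GGSU}, $I^\sharp$ is the formal adjoint of $I$ for the measures $dV_g$ and $d\Sigma$. Fix any smooth function $\mu>0$ on $\G$ which is independent of orientation and equals $\max_\ell x$ outside a compact set. It is a bdf for the radial compactification $\Gb$, see Section \ref{sec:geo}. For $\gamma>-1$ put $d\nu=x^{2\gamma}dz=x^{2\gamma+n+2}dV_{g_0}$, and define
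\begin{gather*}
T=Ix^{2\gamma+2}\colon L^2(M,d\nu)\to L^2(\G,\mu^{n-1-2\gamma}d\Sigma),\\
N=T^*T=\vartheta\,x^{-n}I^\sharp\mu^{n-1-2\gamma}Ix^{2\gamma+2},\qquad \vartheta=dV_g/dV_{g_0}.
\end{gather*}
The factor $\vartheta$ is smooth and positive on $M$, and lies in $\Cev(M)$ if $g$ is even. For $n=1$, $g=g_0$ and $\mu=\max_\ell x$, these are the operators of \cite{EMZ}.

\subsubsection{The Sobolev scales}

With $\lambda_0=\gamma+\frac{n+1}2$, consider the wedge operator
\[
\cL=-x^{-2\gamma}\sum_{a,b}\partial_{z_a}x^{2\gamma}(\delta_{ab}-z_az_b)\partial_{z_b}+\lambda_0^2 .
\]
It acts by $(m+\lambda_0)^2$ on the space $V_m$ of polynomials in $z$ of degree $m$ that are $\nu$-orthogonal to all polynomials of lower degree. We have $V_m=\bigoplus_jV_{m,j}$ with $j=m,m-2,\dots\ge0$. Here $V_{m,j}$ consists of the products of the Jacobi polynomial $P^{(\gamma,\,j+(n-1)/2)}_{(m-j)/2}(2|z|^2-1)$ with homogeneous harmonic polynomials of degree $j$, see \cite{DX}. Set
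\[
q=\frac{m-j+1}{m+1},\qquad
\Theta_{m,j}=\frac1{m+1}\times\begin{cases}q^\gamma,& n=1\text{ or }\gamma<0,\\ 1+\log(1/q),& n\ge2,\ \gamma=0,\\ 1,& n\ge2,\ \gamma>0.\end{cases}
\]
For $s\in\R$, let $\cH^s_\pm$ be the completion of the polynomials in the norm
\[
\|f\|_{\cH^s_\pm}^2=\sum_{m,j}(m+\lambda_0)^{2s}\,\Theta_{m,j}^{\mp1}\,\|f_{m,j}\|_{L^2(\nu)}^2,\qquad f=\sum f_{m,j},\quad f_{m,j}\in V_{m,j}.
\]
Thus $\cH_+^s$ is the dual of $\cH_-^{-s}$. Omitting $\Theta_{m,j}$ gives the scale $H_w^s$ used in \cite{EMZ}. By Markov's inequality, each of these three scales has intersection $\Cev(M)$.

\subsection{Sobolev mapping properties}

In all statements below, $g$ is a simple AH metric, $n\ge1$ and $\gamma>-1$. The symbol $\asymp$ denotes a two-sided bound with positive constants.

\begin{theorem}\label{thm:sob}
\textup{(a)} We have $\|Tf\|\asymp\|f\|_{\cH^0_-}$ for $f\in L^2(\nu)$. In particular, the range of $T^*$ is exactly $\cH^0_+$.

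\textup{(b)} The operator $N\colon\cH^s_-\to\cH^s_+$ is an isomorphism for $|s|<1$.
\end{theorem}

If $n=1$ and $\gamma=0$, or if $n\ge2$ and $\gamma>0$, then $\cH_\pm^s=H_w^{s\pm1/2}$. In these cases $N\colon L^2(\nu)\to H^1_w$ is an isomorphism. For $n=1$ this is the estimate at the critical weight $\delta=1/2$ discussed in \cite[Remark 2.18]{EMZ}, which lies outside the range of \cite{Ep,EGr}. For $n\ge2$ and the single value $\gamma=(n-1)/2$, Theorem \ref{thm:sob} overlaps with those works.

We do not claim that the interval $|s|<1$ is optimal. The next result shows that it can be replaced by $\R$ precisely for even metrics.

\begin{theorem}\label{thm:even}
The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The metric $g$ is even.
\item[\textup{(b)}] $N\colon\cH^s_-\to\cH^s_+$ is an isomorphism for every $s\in\R$.
\item[\textup{(c)}] $N$ is an isomorphism of $\Cev(M)$.
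\item[\textup{(d)}] For some positive $e\in C^\infty(M)$, the operator $eN$ maps $C_c^\infty(M^\circ)$ into $\Cev(M)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $n=1$, $\alpha_-=\min(1,1+\gamma)$ and $\alpha_+=\max(1,1+\gamma)$. Then $(m+1)^{-\alpha_+}\le\Theta_{m,j}\le(m+1)^{-\alpha_-}$. Applying (b) at the levels $s+\alpha_\pm/2$ gives
\[
\|Nf\|_{H_w^{s+\alpha_-}}\lesssim\|f\|_{H_w^s}\lesssim\|Nf\|_{H_w^{s+\alpha_+}} .
\]
So all of \cite[Theorem 2.17]{EMZ} holds on every even simple AH surface. In any dimension, $\gamma=(n-1)/2$ shows that $I^\sharp I\colon x^{n+1}\Cev(M)\to x^n\Cev(M)$ is an isomorphism if and only if $g$ is even.
\end{remark}

\subsection{Polyhomogeneous mapping properties}

Let $\Aphg(M)$ be the space of functions that are smooth in $M^\circ$ and have a termwise differentiable expansion $\sum f_{\lambda,k}(y)x^\lambda\log^kx$, with finitely many terms in each half-plane $\operatorname{Re}\lambda<a$. Put $\cP=\Aphg(M)\cap L^2(\nu)$. Its elements are those whose exponents satisfy $\operatorname{Re}\lambda>-\gamma-1$.

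\begin{theorem}\label{thm:phg}
Whether or not $g$ is even, $N\colon\cP\to C^\infty(M)+x\cP$ is a bijection.
\end{theorem}

\subsection{Singular values and the backprojection operator}

\begin{corollary}\label{cor:sv}
The operator $T$ is compact on $L^2(\nu)$. As $i\to\infty$, its singular values satisfy
\[
\sigma_i(T)^2\asymp\begin{cases}i^{-1/(n+1)},&\gamma>-\frac1{n+1},\\ (i/\log i)^{-1/(n+1)},&\gamma=-\frac1{n+1},\\ i^{-(1+\gamma)/n},&\gamma<-\frac1{n+1}.\end{cases}
\]
\end{corollary}

Let $\Cev(\Gb)$ denote the smooth functions whose Taylor series in $\mu$ is even, in the vertex coordinates $(\mu,w)$ of Section \ref{sec:geo}.

\begin{corollary}\label{cor:back}
Every $F\in\Aphg(M)$ equals $I^\sharp G$ for some $G\in\Aphg(\Gb)$. If $g$ is even and $F\in x^n\Cev(M)$, one can take $G\in\mu^{n+1}\Cev(\Gb)$.
\end{corollary}

\noindent\textbf{Outline.} Section \ref{sec:prelim} contains the estimates on the Euclidean ball and the comparison of geodesics with chords. Section \ref{sec:proofs} proves Theorem \ref{thm:sob} and the sufficiency of evenness. Section \ref{sec:bdry} proves its necessity, then Theorem \ref{thm:phg} and the corollaries.

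\section{Preliminaries}\label{sec:prelim}

We write $\|f\|_s$ for the norm of $\cH^s_-$, and $\|f\|$ for that of $L^2(\nu)$. Put
\[
\Omega_{ab}=z_a\partial_{z_b}-z_b\partial_{z_a},\qquad \Delta_S=-\sum_{a<b}\Omega_{ab}^2,\qquad W=x^2z\cdot\partial_z=-(1-x^2)x\partial_x .
\]
The letter $\Omega$ stands for any of the $\Omega_{ab}$. The quadratic form of $\cL-\lambda_0^2$ is the $\nu$-integral of the squared round gradient, which equals $x^2|\partial_zf|^2+\sum_{a<b}|\Omega_{ab}f|^2$. The operators $z_a$, $\Omega$ and $x^2\partial_{z_a}$ change $j$ by at most one. They also change $m$ by at most one, since neither they nor their adjoints raise degrees by more than one. Neighboring weights $\Theta_{m,j}$ are comparable, so
\begin{equation}\label{eq:band}
\|\Omega f\|_s+\|x^2\partial_{z_a}f\|_s+\|Wf\|_s\lesssim\|f\|_{s+1},\qquad s\in\R.
\end{equation}

\subsection{Estimates on the Euclidean ball}

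Oriented chords are parameterized by $\theta\in\Sph^n$ and $v\in\theta^\perp\cap\B$. They form the interior $\G_0$ of the compact manifold with boundary
\[
\Gb_0=\{(\theta,v,\mu):|\theta|=1,\ v\perp\theta,\ |v|^2+\mu^2=1,\ \mu\ge0\}.
\]
Along a chord $\ell$ we write
\[
z=v+u\theta,\qquad u=\mu t,\qquad t=-\cos\phi,\qquad x=\mu\sin\phi,\qquad \phi\in[0,\pi],
\]
and $f_\ell(t)=f(z)$. Set $d\tau=(1-t^2)^\gamma dt=\sin^{2\gamma+1}\phi\,d\phi$ and $d\kappa_0=\mu^{2\gamma+1}dv\,d\theta$. For fixed $\theta$ we have $d\nu=\mu^{2\gamma+1}dv\,d\tau$.

The $\tau$-orthonormal polynomials $p_k(t)$ are eigenfunctions of $J=-\partial_\phi^2-(2\gamma+1)\cot\phi\,\partial_\phi$, with eigenvalues $k(k+2\gamma+1)$. Let $\sh^\sigma$ be the space with squared norm $\sum(1+k)^{2\sigma}|\langle b,p_k\rangle|^2$. Multiplication by $t$ is bounded on it, by the three-term recurrence. Since $\gamma>-1$, we can fix $\sigma$ with
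\begin{equation}\label{eq:sigma}
D/2<\sigma<\gamma+3/2,\qquad D=\max(2\gamma+2,1).
\end{equation}

Let $\Pi_{\theta,k}$ be the orthogonal projection of $L^2(\nu)$ onto functions of the form $a(v)p_k(t)$. It sends $v^\alpha u^i$ to a multiple of $v^\alpha\mu^{i-k}\cdot\mu^kp_k(t)$, and the multiple is zero unless $i-k$ is even and nonnegative. So it maps polynomials to polynomials without raising degrees. Being self-adjoint, it preserves each $V_m$ and commutes with $\cL$. The operator $\int\Pi_{\theta,k}\,d\theta$ also commutes with $O(n+1)$, so it is a scalar on each $V_{m,j}$.

For $g_0$ we have $ds_{g_0}=dt/(1-t^2)$ and $d\Sigma=\mu^{-n-2}dv\,d\theta$. Hence the corresponding operator $T_0$ satisfies
\begin{equation}\label{eq:T0}
\|T_0f\|^2=\int\Big|\int f_\ell\,d\tau\Big|^2d\kappa_0=c\int_{\Sph^n}\|\Pi_{\theta,0}f\|^2d\theta .
\end{equation}
Singular value decompositions on the ball go back to \cite{Lo,Ma}. We derive the bound that we need.

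\begin{lemma}\label{lem:model}
We have $\|T_0f\|\asymp\|f\|_0$.
\end{lemma}

\begin{proof}
On the unit ball of $\R^d$ with weight $(1-|z|^2)^\alpha$, consider an orthogonal polynomial with indices $(m,j)$, and put $k=(m-j)/2$. By the formulas for the norm and endpoint value of a Jacobi polynomial, its squared norm divided by that of its boundary value is
\begin{equation}\label{eq:jac}
\frac{\Gamma(\alpha+1)^2\,k!\,\Gamma(k+j+\frac d2)}{2(m+\alpha+\frac d2)\Gamma(k+\alpha+1)\Gamma(k+j+\alpha+\frac d2)}\asymp(m+1)^{-1-\alpha}(m-j+1)^{-\alpha}.
\end{equation}
Let $f\in V_{m,j}$. Then $\Pi_{\theta,0}f$ is an orthogonal polynomial of degree $m$ in $v$, for $(d,\alpha)=(n,\gamma+\frac12)$. It agrees with $f$ on the equator $\Sph^n\cap\theta^\perp$, where chords shrink to points. Put $a=m-j+1$. Using \eqref{eq:jac} in both dimensions gives
\begin{equation}\label{eq:sum}
\frac{\|T_0f\|^2}{\|f\|^2}\asymp(m+1)^{-1/2}a^\gamma\sum_{0\le i\le j/2}c_{j,i}\,(a+2i)^{-\gamma-1/2}.
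\end{equation}
Here $c_{j,i}$ is the mean over $\theta$ of the squared norm of the degree $j-2i$ part of the restriction to the equator of a unit harmonic of degree $j$. Spheres carry probability measures, so $\sum_ic_{j,i}=1$.

If $n=1$, only $j-2i\in\{0,1\}$ occurs, and the result follows. If $j\le m/2$, then $a+2i\asymp m+1$, and it follows again. Let $n\ge2$ and $j>m/2$. Averaging over an orthonormal basis shows that the $c_{j,i}$ are the coefficients of the zonal polynomial of $\Sph^n$ in terms of those of $\Sph^{n-1}$, all normalized to equal $1$ at $1$. The Gegenbauer connection formula \cite[\S18.18]{DLMF} gives
\[
c_{j,i}=\frac{(\frac{n-1}2)_{j-i}\,(\frac12)_i}{(\frac n2)_{j-i}\,i!}\,\frac{d_{j-2i}}{C_j^{(n-1)/2}(1)}\asymp(j+1)^{-1/2}(i+1)^{-1/2}\Big(\frac{j-2i+1}{j+1}\Big)^{n-2},
\]
where $d_l$ is the dimension of the degree $l$ harmonics on $\Sph^{n-1}$. The last factor is at most $1$, and is bounded below for $i\le j/4$. Splitting the sum at $i=a$, we find that \eqref{eq:sum} is comparable to
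\[
(m+1)^{-1}\Big(1+a^\gamma\sum_{a<i\le m}i^{-\gamma-1}\Big)\asymp\Theta_{m,j}.\qedhere
\]
\end{proof}

Next comes an inequality of Nikol'skii type for the Hahn weights. Its proof combines an inequality of Nash type \cite{Na} with the classical device of taking powers.

\begin{lemma}\label{lem:nik}
Let $\pi$ be the probability measure on $\{0,\dots,m\}$ with weights $\pi_a$ proportional to $\frac{(\gamma+1)_a(\gamma+1)_{m-a}}{a!\,(m-a)!}$. If $P$ is a polynomial of degree at most $K$, where $K\ge1$, then
\[
\max_a|P(a)|^2\le C_\gamma K^D\sum_a\pi_a|P(a)|^2 .
\]
\end{lemma}

\begin{proof}
Assume $m\ge1$. The Hahn operator
\[
P\mapsto(a+\gamma+1)(m-a)\big(P(a)-P(a+1)\big)+a(m-a+\gamma+1)\big(P(a)-P(a-1)\big)
\]
is symmetric for $\pi$. It is triangular on monomials, with diagonal entries $k(k+2\gamma+1)$. Therefore
\[
\mathcal E(P):=\sum_a\pi_a(a+\gamma+1)(m-a)|P(a+1)-P(a)|^2\lesssim K^2\|P\|_{L^2(\pi)}^2.
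\]
Let $b(t)$ be the piecewise linear function with value $P(a)$ at $t=-1+2a/m$. The cells adjacent to this node have $\tau$-measure comparable to $\pi_a\asymp(a+1)^\gamma(m-a+1)^\gamma m^{-2\gamma-1}$. So the $L^1$ and $L^2$ norms of $b$ are comparable to those of $P$, and $\int|\partial_\phi b|^2d\tau\asymp\mathcal E(P)$.

Cut $[0,\pi]_\phi$ into $L\ge2$ equal arcs. Each has $\tau$-measure at least $cL^{-D}$ and satisfies a Poincar\'e inequality with constant $CL^{-2}$. On the two end arcs this follows from Hardy's inequality, as $2\gamma+1>-1$. Subtracting the mean on each arc gives
\[
\|b\|_{L^2(\tau)}^2\lesssim L^{-2}\|\partial_\phi b\|^2_{L^2(\tau)}+L^D\|b\|_{L^1(\tau)}^2.
\]
With $L$ a large multiple of $K$, we get $\|P\|_{L^2(\pi)}^2\le CK^D\|P\|_{L^1(\pi)}^2$. Applied to $P^r$, this reads $\|P\|_{L^{2r}}\le(C(rK)^D)^{1/(2r)}\|P\|_{L^r}$. Multiply these inequalities for $r=2,4,8,\dots$.
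\end{proof}

\begin{proposition}\label{prop:chord}
Put $[f]_\alpha^2=\int\mu^{-2\alpha}\|f_\ell\|_{\sh^{-\sigma}}^2d\kappa_0$. For polynomials $f$,
\[
[f]_0\lesssim\|f\|_0,\qquad [f]_{1/2}^2\lesssim\|f\|_0\|f\|_1,\qquad [Wf]_1\lesssim\|f\|_1 .
\]
The first estimate extends to $L^2(\nu)$ by density.
\end{proposition}

\begin{proof}
Note that $[f]_\alpha^2=\sum_k(1+k)^{-2\sigma}\int\|\mu^{-\alpha}\Pi_{\theta,k}f\|^2d\theta$.

\emph{The first estimate for $n=1$.} For $k\le m$, the space $\Pi_{\theta,k}V_m$ is one-dimensional. It is spanned by $\mu^kp_k(t)$ times an orthogonal polynomial of degree $m-k$ in $v$. For $k=0$ and $\theta\perp e^{i\psi}$, it is spanned by $E_\psi(z)=C_m^{\gamma+1}(z_1\cos\psi+z_2\sin\psi)$. Expand
\[
E_\psi=\sum_{a=0}^mZ_ae^{-i(m-2a)\psi}.
\]
The Fourier series of $C_m^{\gamma+1}(\cos\omega)$ shows that $Z_a(e^{i\omega})=c_m\pi_ae^{i(m-2a)\omega}$. So the $Z_a$ are an orthogonal basis of $V_m$, and they diagonalize every $\int\Pi_{\theta,k}\,d\theta$. For $f\in V_m$, the function $\Pi_{\theta,0}f$ is the multiple of $E_\psi$ that agrees with $f$ at $e^{i\psi}$. Hence $\langle f,E_\psi\rangle=c_m'f(e^{i\psi})$, and $\|Z_a\|^2=c_mc_m'\pi_a$.

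Thus $P\mapsto\sum_aP(a)Z_a$ is a multiple of a unitary map $L^2(\pi)\to V_m$. For $K\le m$, it sends the polynomials of degree at most $K$ onto the span of $\partial_\psi^kE_\psi|_{\psi=0}$, $k\le K$. These functions have degree at most $K$ in $z_2$. By dimension, their span is $\bigoplus_{k\le K}\Pi_{\theta,k}V_m$ with $\theta=(0,1)$. Consequently
\[
\sum_{k\le K}\frac{\|\Pi_{\theta,k}Z_a\|^2}{\|Z_a\|^2}=\sup_{\deg P\le K}\frac{\pi_a|P(a)|^2}{\|P\|_{L^2(\pi)}^2}.
\]
The left side does not depend on $\theta$. The right side equals $\pi_a$ for $K=0$, and is at most $CK^D\pi_a$ for $K\ge1$ by Lemma \ref{lem:nik}. Since $2\sigma>D$, summing over dyadic $K$ gives
\begin{equation}\label{eq:chord}
\int\|f_\ell\|_{\sh^{-\sigma}}^2d\kappa_0\lesssim\int\Big|\int f_\ell\,d\tau\Big|^2d\kappa_0 .
\end{equation}

\emph{The first estimate for $n\ge2$.} Apply \eqref{eq:chord}, rescaled, to the disk cut from $\B$ by an affine $2$-plane at distance at most $1/2$ from the origin. Integrate over these planes with the motion-invariant measure. Each chord is then counted with a weight proportional to the fraction of the planes through it that meet this condition. The plane through $\ell$ containing a unit vector $\eta\perp\theta$ has squared distance $|v|^2-(v\cdot\eta)^2$ from the origin, so this fraction is bounded below. Hence \eqref{eq:chord} holds in every dimension. Now use \eqref{eq:T0} and Lemma \ref{lem:model}.

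\emph{The weighted estimates.} Fix $\theta$, and let $Y=\mu\,v\cdot\partial_v$, taken at fixed $t$. This field commutes with $\Pi_{\theta,k}$. Its round length is $|v|\le1$, so $\|YF\|\le\|\cL^{1/2}F\|$. Its $\nu$-divergence is $(n+2\gamma+2)\mu-(2\gamma+2)/\mu$. Integrating $Y|F|^2$ by parts therefore gives
\[
\|\mu^{-1/2}F\|^2\lesssim\|F\|\,\|\cL^{1/2}F\|.
\]
Apply both bounds to $F=\Pi_{\theta,k}f$, sum in $k$ and integrate in $\theta$. We obtain $[f]_{1/2}^2\lesssim[f]_0[\cL^{1/2}f]_0$, which gives the second estimate, and $[Yf]_0\le[\cL^{1/2}f]_0$. Finally, in Cartesian components $Y=\mu v-|v|^2t\theta$, so
\[
\mu^{-1}W=Y+t\big((z\cdot v)\theta-(z\cdot\theta)v\big)\cdot\partial_z+t\,x^2\theta\cdot\partial_z .
\]
The last two terms are $t$ times combinations of the $\Omega_{ab}$ and $x^2\partial_{z_a}$, with bounded coefficients depending only on $\ell$. The third estimate follows from the first and \eqref{eq:band}.
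\end{proof}

\subsection{Forms with amplitudes}

Let $Q$ be the square $[0,\pi]^2_{\phi,\phi'}$ with the corners $(0,0)$ and $(\pi,\pi)$ blown up, that is, with polar coordinates introduced there. We call the two new edges the front faces. Let $\cK$ be the algebra of smooth functions on $\Gb_0\times Q$ whose restriction to each front face depends only on $\ell$. For $A\in\cK$, the derivatives $\partial_\phi A$ and $\partial_{\phi'}A$ are smooth on $\Gb_0\times Q$. Define
\[
B_A(f_1,f_2)=\int A(\ell,\phi,\phi')f_1(z)\overline{f_2(z')}\,d\tau\,d\tau'\,d\kappa_0,
\]
where $z,z'$ are the points of $\ell$ with parameters $\phi,\phi'$.

The rotations and the flow of $W$ give an action of $SO(n+1)\times\R$ on $M$. For $\varpi$ in this group write $U_\varpi f=f\circ\varpi$.

\begin{lemma}\label{lem:amp}
Let $A\in\cK$.

\textup{(a)} The map $\ell\mapsto A_\ell=A(\ell,\cdot,\cdot)$ is smooth from $\Gb_0$ to $\sh^\sigma\otimes\sh^\sigma$, with norm controlled by finitely many derivatives of $A$. Moreover,
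\[
|B_A(f_1,f_2)|\lesssim\sup_\ell\|A_\ell\|_{\sh^\sigma\otimes\sh^\sigma}\|f_1\|_0\|f_2\|_0 .
\]

\textup{(b)} Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. As $\eps\to0$, the function $\chi(\phi/\eps)\chi(\phi'/\eps)(A_\ell-A_\ell(0,0))$ tends to zero in $\sh^\sigma\otimes\sh^\sigma$, uniformly in $\ell$. The same holds at $(\pi,\pi)$.

\textup{(c)} The $U_\varpi$ are locally uniformly bounded on $\cH^0_-$, and $\varpi\mapsto B_A(U_\varpi\cdot,U_\varpi\cdot)$ is smooth with values in the bounded forms on $\cH_-^0$.
\end{lemma}

\begin{proof}
Call products of $\sin\phi\,\partial_\phi$ and $\sin\phi'\,\partial_{\phi'}$ b-derivatives. All b-derivatives of $\partial_\phi A$ and $\partial_{\phi'}A$ are bounded. Suppose $b$ is supported where $\sin\phi\asymp2^{-i}$ and has bounded b-derivatives. Then $\|J^kb\|_{L^2(\tau)}\lesssim2^{i(2k-\gamma-1)}$, so $\|b\|_{\sh^\sigma}\lesssim2^{i(\sigma-\gamma-1)}$ by interpolation. In two variables the same argument gives the product of two such bounds.

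Using product cutoffs that are constant near $0$ and $\pi$, it suffices to treat one corner of the square, say $(0,0)$. Write
\[
A_\ell=A_\ell(0,0)+A_1(\phi)+A_2(\phi')+A_3(\phi,\phi'),
\]
where $A_1=A_\ell(\phi,0)-A_\ell(0,0)$ and $A_2=A_\ell(0,\phi')-A_\ell(0,0)$. With all their b-derivatives, $A_1=O(\phi)$, $A_2=O(\phi')$ and $A_3=O(\min(\phi,\phi'))=O(\sqrt{\phi\phi'})$. Since $\sigma-\gamma-1<1/2$, their dyadic decompositions converge absolutely. This proves the first assertion of (a), and the second follows from Proposition \ref{prop:chord}. We also have $\|\chi(\cdot/\eps)\|_{\sh^\sigma}\lesssim\eps^{\gamma+1-\sigma}$. Keeping only the dyadic pieces with $2^{-i}\lesssim\eps$, we bound the norm in (b) by $C\eps^{2\gamma+3-2\sigma}$.

Rotations act smoothly on $\Gb_0$ and fix $\phi,\phi'$. If $z$ and $z'$ both move along $W$, then differentiating $z=v+u\theta$ and $z'=v+u'\theta$ gives
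\begin{gather*}
\dot\theta=-(u+u')v,\qquad \dot v=(\mu^2+uu')v+(u+u')|v|^2\theta,\\
\dot\mu=-\mu|v|^2(1+tt'),\qquad\dot\phi=\sin\phi\,(\mu^2t-|v|^2t'),
\end{gather*}
and the symmetric formula for $\phi'$. This is a smooth vector field on $\Gb_0\times[0,\pi]^2$, tangent to all faces. Its flow preserves $\cK$ and multiplies $d\tau\,d\tau'd\kappa_0$ by a smooth positive function. So $B_A(U_\varpi\cdot,U_\varpi\cdot)=B_{A_\varpi}$, with $A_\varpi\in\cK$ smooth in $\varpi$. Part (c) follows from (a) and from $B_1(f,f)\asymp\|f\|_0^2$.
\end{proof}

Taking $A=\chi(z)\overline{\chi(z')}$ shows that multiplication by any $\chi\in C^\infty(M)$ is bounded on $\cH^0_-$.

We also need to compare with ordinary Sobolev spaces on $\R^{n+1}$. Let $\tilde f=x^{2\gamma}f$, extended by zero, and let $I^E$ be the Euclidean X-ray transform. Then \eqref{eq:T0} reads
\[
\|T_0f\|^2=\int|I^E\tilde f|^2(1-|v|^2)^{-\gamma-1/2}dv\,d\theta .
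\]
Since $\gamma+\frac12>-\frac12$, the fractional Hardy inequality gives $\int_{|v|<1}|\psi|^2(1-|v|^2)^{\gamma+1/2}dv\lesssim\|\psi\|^2_{H^{1/2}(\theta^\perp)}$. By duality, $\|T_0f\|^2$ controls $\int\|I^E\tilde f(\theta,\cdot)\|^2_{H^{-1/2}}d\theta$. The Fourier slice theorem then yields
\begin{equation}\label{eq:Hm1}
\|\tilde f\|_{H^{-1}}\lesssim\|f\|_0 .
\end{equation}
It also yields $\|f\|_0\asymp\|f\|_{H^{-1/2}}$ for $f$ supported in a fixed compact subset of $M^\circ$. Hence
\begin{equation}\label{eq:loc}
\|\chi f\|_{H^{s-1/2}}\lesssim\|f\|_s,\qquad \chi\in C_c^\infty(M^\circ),\quad s\in\R.
\end{equation}
Indeed, the case $s\in2\mathbb Z$ follows from $s=0$ because $\cL$ is an elliptic differential operator in $M^\circ$, and the other cases follow by interpolation.

Finally, for smooth $c$, the operator $f\mapsto\int_{\Sph^n}\int_\R c(z,r,\theta)f(z+r\theta)\,dr\,d\theta$ is a classical pseudodifferential operator of order $-1$, see \cite{FSU}. Its principal symbol is positive if $c(z,0,\theta)>0$, and it has order $-3$ if $c=O(r^2)$. In $M^\circ$, each $B_A$ is the form of such an operator.

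\subsection{A model for the geodesics of $g$}\label{sec:geo}

In the collar, write unit covectors as $\zeta\,dx/(x\sqrt{1-x^2})+p\cdot dy$, so that $\zeta^2+x^2|p|^2=1$. The norm $|p|$ and the dual vector $p^\sharp$ refer to $h_x$. Hamilton's equations are
\begin{equation}\label{eq:ham}
\begin{gathered}
\dot x=x\sqrt{1-x^2}\,\zeta,\qquad\dot\zeta=-\sqrt{1-x^2}\,\big(x^2|p|^2+\tfrac12x^3\partial_x|p|^2\big),\\
\dot y=x^2p^\sharp,\qquad\dot p=-\tfrac12x^2\partial_y|p|^2 .
\end{gathered}
\end{equation}
Near the initial end of a geodesic we can use $x$ as the parameter. There $\zeta=\sqrt{1-x^2|p|^2}$ and
\begin{equation}\label{eq:end}
\frac{d(y,p)}{dx}=\frac{x\,(p^\sharp,-\frac12\partial_y|p|^2)}{\zeta\sqrt{1-x^2}},\qquad ds_g=\frac{dx}{x\zeta\sqrt{1-x^2}} .
\end{equation}
The value of $(y,p)$ at $x=0$ identifies $\G$ with $T^*\partial M$, and $d\Sigma=dy\,dp$ \cite{GGSU}.

For small $x$ we have $\dot\zeta<0$ whenever $\zeta=0$. So a geodesic that stays near $\partial M$ has a unique vertex, at which $x=\mu$, $y=y_*$ and $p=\omega/(\mu|\omega|_{h_\mu})$. Here $w=(y_*,\omega)$ lies in the $h_0$-unit cosphere bundle of $\partial M$. The remaining geodesics form a compact set. We obtain $\Gb$ by adding $\mu=0$ in the \emph{vertex coordinates} $(\mu,w)$.

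On $\Gb\times[0,\pi]_\phi$ we again write $t=-\cos\phi$ and $u=\mu t$. A smooth function $a$ on this space is \emph{admissible} if $\partial_\phi a\in\mu\sin\phi\,C^\infty$. It is \emph{even} if it is a smooth function of $(\ell,t)$ for $\mu>0$, and of $(\mu^2,u,w)$ near $\mu=0$. Even functions are admissible.

\begin{lemma}\label{lem:geo}
There is a smooth map $\Gb\times[0,\pi]\to M$, $(\ell,\phi)\mapsto(z,x)$, which for $\mu>0$ is a regular parameterization of the closure of $\ell$, with the following properties. Write $R_af(\ell)=\int a(\ell,\phi)f(z)\,d\tau$.
\begin{enumerate}
\item[\textup{(i)}] The ratio $x/(\mu\sin\phi)$ is smooth and positive, and equals $1$ where $\mu\sin\phi$ is small.
\item[\textup{(ii)}] $\partial_\phi z=\mu\sin\phi\,Z$ with $Z$ smooth and nowhere zero. For small $\mu$ we have, in $\R^{n+1}$,
\[
y=y_*+u\,\omega^\sharp+\mu^2y_2,\qquad y_2\in C^\infty,\quad\partial_\phi y_2\in\sin\phi\,C^\infty,
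\]
where $\omega^\sharp$ is taken with respect to $h_0$. In particular $Z=\omega^\sharp$ at $\mu=0$.
\item[\textup{(iii)}] $T=\mu^{2\gamma+2}R_b$, where $b$ is positive, admissible, and equal to $1$ at $\mu=0$.
\item[\textup{(iv)}] For small $\mu$, the measure $d\kappa:=\mu^{2\gamma+n+3}d\Sigma$ equals $e_1(\mu,w)\mu^{2\gamma+2}d\mu\,dw$, with $e_1$ smooth and positive.
\item[\textup{(v)}] If $g$ is even, then $z$, $b$ and $e_1$ are even.
\end{enumerate}
In particular, $N=R_b^*R_b$, where $R_b$ takes values in $L^2(\kappa)$.
\end{lemma}

\begin{proof}
For small $\mu$, put $x=\mu X$, $p=P/\mu$ and $d\varsigma=X\,ds_g$. In the time $\varsigma$, \eqref{eq:ham} becomes
\begin{gather*}
X'=\sqrt{1-x^2}\,\zeta,\qquad\zeta'=-\sqrt{1-x^2}\,\big(X|P|^2+\tfrac12\mu X^2\partial_x|P|^2\big),\\
y'=\mu XP^\sharp,\qquad P'=-\tfrac12\mu X\partial_y|P|^2 .
\end{gather*}
This system and its data at the vertex are smooth down to $\mu=0$, where $X=\cos\varsigma$ and $(y,P)=w$. Evaluating at the initial end shows that $\Gb$ is the radial compactification of $T^*\partial M$. By the Morse lemma with parameters, $X=\sin\phi$ defines a smooth increasing change of parameter. Integrating the equation for $y$ gives (ii) for small $\mu$. Also $b=d\varsigma/d\phi$, which equals $1$ at $\mu=0$.

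Over a compact subset of $\G$, choose any smooth parameter with $x=\mu\sin\phi$ near both ends. Patch the two choices by a partition of unity on $\G$. This gives (i), and \eqref{eq:end} gives (ii) at the ends. Near the ends $b=|\cos\phi|/(|\zeta|\sqrt{1-x^2})=1+O(\sin^2\phi)$, which completes (iii).

On the section $\zeta=0$ the symplectic measure is $dy\,dp$. With $r=1/(\mu|\omega|_{h_\mu})$ it equals $r^{n-1}|\partial_\mu r|\,d\mu\,dw$. This proves (iv) and the claim about $e_1$ in (v).

Let $g$ be even, so that $h_x$ is smooth in $\rho=x^2$. For $\mu>0$, (v) follows from \eqref{eq:end}. Near $\mu=0$, put $\xi=\zeta/|p|$ and $\hat p=p/|p|$, and use the time $\varsigma_1$ with $d\varsigma_1=x^2|p|\,ds_g$. Since $|p|^{-2}=\rho+\xi^2$, we get
\begin{gather*}
\rho'=2\xi\sqrt{1-\rho},\qquad\xi'=-\sqrt{1-\rho}\,\big(1+(\rho+\xi^2)\partial_\rho|\hat p|^2\big),\qquad y'=\hat p^\sharp,\\
(\log|p|)'=\tfrac12\rho'\partial_\rho|\hat p|^2,\qquad\hat p'=-\tfrac12\partial_y|\hat p|^2-(\log|p|)'\hat p,
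\end{gather*}
where the partial derivatives fall on the metric. Starting at the vertex, $\rho$, $y$ and $\mu|p|$ are smooth in $(\mu^2,w,\varsigma_1)$. Moreover, $u^2=\mu^2-\rho$ is $\varsigma_1^2$ times a smooth positive function. So $u$ can replace $\varsigma_1$ as a coordinate, and both $z$ and $b=(\mu|p|)^{-1}d\varsigma_1/du$ are even.
\end{proof}

\subsection{Comparison of geodesics with chords}

Two parameters $\phi\ne\phi'$ on a geodesic $\ell$ give distinct points $z,z'$. This holds for the two endpoints as well. Otherwise, by \eqref{eq:end}, the two points of $\ell$ on $\{x=\eps\}$ would be at distance $O(\eps)$, whereas geodesics minimize length. Let $\ell_0=(\theta,v,\mu_0)$ be the chord through $z$ and $z'$, oriented so that they occur in the same order as on $\ell$. Let $\phi_0,\phi_0'$ be their parameters on $\ell_0$. We use the letter $\cK$ also for the analogous algebra on $\Gb\times Q$.

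\begin{proposition}\label{prop:two}
The map $\Xi(\ell,\phi,\phi')=(\ell_0,\phi_0,\phi_0')$ extends to a diffeomorphism $\Gb\times Q\to\Gb_0\times Q$ that preserves $\cK$. The ratio $\mu_0/\mu$ is a positive element of $\cK$, and
\[
\Xi_*(d\kappa\,d\tau\,d\tau')=A_0\,d\kappa_0\,d\tau\,d\tau',\qquad 0<A_0\in\cK .
\]
If $h_0$ equals the round metric at $y_0$, then $A_0$ is independent of $(\phi_0,\phi_0')$ where $\mu_0=0$ and $v=y_0$.
\end{proposition}

\begin{proof}
\emph{Smoothness.} Consider
\[
\bar Z=\frac{z-z'}{u-u'}=\frac{\int_0^1(Z\sin)(\phi'+r(\phi-\phi'))\,dr}{\int_0^1\sin(\phi'+r(\phi-\phi'))\,dr}.
\]
The denominator on the right vanishes only at the two blown-up corners, and it lifts to a defining function of the front faces. At such a corner, the numerator differs from $Z$ times the denominator by a smooth function vanishing to second order. Hence $\bar Z\in\cK$. It vanishes nowhere, by Lemma \ref{lem:geo}(ii) and the remark above.

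We have $\theta=\bar Z/|\bar Z|$, $u_0=z\cdot\theta$, $u_0'=z'\cdot\theta$ and $v=z-u_0\theta$. For small $\mu$, and near the front faces, $|z|^2-|z'|^2=u^2-u'^2$ by Lemma \ref{lem:geo}(i). In these regions we therefore have
\begin{equation}\label{eq:u0}
u_0-u_0'=|\bar Z|(u-u'),\qquad u_0+u_0'=|\bar Z|^{-1}(u+u').
\end{equation}
So $u_0/\mu\in\cK$. When $t=\pm1$, it is nonzero and has the sign of $t$. This follows from \eqref{eq:u0} where that applies, and elsewhere from the fact that $z$ is an endpoint of a chord containing $z'\ne z$.

Now $(x,u_0)=\mu_0(\sin\phi_0,-\cos\phi_0)$. Thus $\phi_0\in\cK$, and $\mu_0/\mu$ and $\sin\phi_0/\sin\phi$ are positive elements of $\cK$. The same holds with primes. Near the corner $(0,0)$ we get $\phi_0=c\phi$ and $\phi_0'=c'\phi'$, where $c,c'\in\cK$ both equal $\mu/\mu_0$ on the front face. The other corner is alike. So $\Xi$ extends smoothly, and it pulls back a defining function of each face to a defining function of the corresponding face.

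\emph{The differential is invertible.} There are four cases.

On the face $\mu=0$ we have $v=y_*$ and $\theta=\omega^\sharp/a$, where $a$ is the Euclidean length of $\omega^\sharp$. The map $F_a\colon Q\to Q$ determined by \eqref{eq:u0} with $|\bar Z|=a$ has the smooth inverse $F_{1/a}$. So $\Xi$ is a diffeomorphism of this face.

On the front face over $(0,0)$, with $\mu>0$, the ratio $\phi/\phi'$ is preserved. By \eqref{eq:end}, the geodesic with initial data $(y,p)$ goes to the chord issuing from $y$ in the direction $p^\sharp-y$. This is a diffeomorphism $\G\to\G_0$. The other front face is alike.

On $\{\phi=\phi'\in(0,\pi),\ \mu>0\}$, both $(\ell,\phi)$ and $(\ell_0,\phi_0)$ are coordinates for a point of $M^\circ$ and a direction. Also $\phi_0-\phi_0'$ is a nonvanishing multiple of $\phi-\phi'$ nearby.

At the remaining points, a vector in the kernel of $d\Xi$ gives a variation of $\ell$ that fixes both points of $M$ to first order. Its normal Jacobi field vanishes at each of them that is interior. At an endpoint, \eqref{eq:end} shows that the variation of $y$ at fixed $x$ is $O(x^2)$, so the field has length $O(x)$. By simplicity the field is zero, and then so is the vector.

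Any two points of $M^\circ$ lie on a unique geodesic, so $\Xi$ is bijective between the interiors. By compactness, the local diffeomorphism $\Xi$ is a diffeomorphism. On each front face it induces a bijection $\ell\mapsto\ell_0$, so it preserves $\cK$.

\emph{The density.} Up to smooth positive functions of $\ell$ and $\ell_0$, and powers of $\mu_0/\mu$, $\sin\phi_0/\sin\phi$ and $\sin\phi_0'/\sin\phi'$, the function $1/A_0$ is
\[
|\det\partial(\ell_0,\phi_0,\phi_0')/\partial(\ell,\phi,\phi')| .
\]
This determinant is smooth on $\Gb\times Q$. On a front face the matrix is block triangular, with determinant $(\mu/\mu_0)^2\det(\partial\ell_0/\partial\ell)$, a nonvanishing function of $\ell$. Thus $0<A_0\in\cK$.

At $\mu=0$ the matrix is block triangular for the three groups of variables $\mu$, $w$ and $(\phi,\phi')$. Its diagonal blocks are $\mu_0/\mu$, the differential of $w\mapsto(v,\theta)$, and $dF_a$. Over $y_0$ we have $a=1$, so $\mu_0/\mu=1$ and $F_a$ is the identity. This proves the last claim.
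\end{proof}

For smooth amplitudes $a,a'$ on $\Gb\times[0,\pi]$, put $S_{a,a'}(f_1,f_2)=\langle R_af_1,R_{a'}f_2\rangle_{L^2(\kappa)}$. By Proposition \ref{prop:two} and Lemma \ref{lem:amp}(a),
\begin{equation}\label{eq:upper}
S_{a,a'}=B_A\ \text{ for some }A\in\cK,\qquad\|\mu^{-\alpha}R_af\|_{L^2(\kappa)}\lesssim[f]_\alpha .
\end{equation}
In particular $\|Tf\|\lesssim\|f\|_0$, for every simple metric of the form \eqref{eq:nf}.

\section{Proofs of the Sobolev mapping properties}\label{sec:proofs}

\subsection{Coercivity}

\begin{proposition}\label{prop:coer}
Let $\mathsf P$ be the orthogonal projection onto the polynomials of degree at most $m_0$. If $m_0$ is large, then $\|f\|_0^2\lesssim\|Tf\|^2+\|\mathsf Pf\|^2$.
\end{proposition}

\begin{proof}
Write $\|Tf\|^2=B_A(f,f)$ with $A\in\cK$ and $A\ge c_0>0$. By density we may take $f\in\Cev(M)$.

\emph{Step 1.} We show that $\|Tf\|\gtrsim\|f\|_0$ for $f$ supported close to a given $y_0\in\partial M$.

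Suppose first that $h_0$ is round at $y_0$, and let $f$ be supported in $|z-y_0|<\eps^4$. Consider a chord $\ell$ that meets this set. If $\mu_0\le\eps$, then $\ell$ is $O(\eps)$-close to a point of $\partial\Gb_0$ over $y_0$. By the last claim of Proposition \ref{prop:two} and Lemma \ref{lem:geo}(iii), $A_\ell$ is then $O(\eps)$-close in $\sh^\sigma\otimes\sh^\sigma$ to a constant that is at least $c_0$. If $\mu_0>\eps$, then $f_\ell$ is supported in an interval on which $\sin\phi\le2\eps$. This interval lies near one end of the chord, so Lemma \ref{lem:amp}(b) applies. In both cases
\[
\operatorname{Re}\iint A_\ell\,f_\ell(t)\overline{f_\ell(t')}\,d\tau\,d\tau'\ge c_0\Big|\int f_\ell\,d\tau\Big|^2-o(1)\|f_\ell\|^2_{\sh^{-\sigma}},
\]
uniformly in $\ell$ as $\eps\to0$. Integrate in $\ell$ and absorb the error by \eqref{eq:chord}.

In general, choose a diffeomorphism of $\Sph^n$, isotopic to the identity and fixing $y_0$, that pulls $h_0$ back to a metric which is round at $y_0$. Using the isotopy, extend it to a diffeomorphism $\Phi$ of $M$ that preserves $x$ and is independent of $x$ near $\partial M$. Pulling back by $\Phi^{\pm1}$ preserves simplicity and the form \eqref{eq:nf}. The upper bound \eqref{eq:upper} for the pullbacks of $g_0$ shows that $\|f\circ\Phi\|_0\asymp\|f\|_0$. So the claim for $g$ follows from the claim for $\Phi^*g$.

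\emph{Step 2.} If $f$ is supported in a fixed compact subset of $M^\circ$, G\aa rding's inequality gives
\begin{equation}\label{eq:gard}
\|f\|_0^2\lesssim\|Tf\|^2+\|\tilde f\|_{H^{-3/2}}^2 .
\end{equation}
Choose finitely many real $\chi_i\in\Cev(M)$ with $\sum\chi_i^2=1$, such that \eqref{eq:gard} holds on the support of each. Since $f=\sum\chi_i(\chi_if)$, we have $\|f\|_0^2\lesssim\sum\|\chi_if\|_0^2$. As in the IMS localization formula,
\[
\|Tf\|^2-\sum_i\|T\chi_if\|^2=B_{A'}(f,f),\qquad A'=\tfrac12A\sum_i(\chi_i(z)-\chi_i(z'))^2 .
\]
In chord coordinates $A'=(t-t')^2\mu_0^2A''$ with $A''\in\cK$.

The map $\ell\mapsto\mu_0^2A_\ell''$ is continuous into $\sh^\sigma\otimes\sh^\sigma$ and vanishes on $\partial\Gb_0$. So it is a uniform limit of finite sums of terms $c(\ell)p_k(t)p_{k'}(t')$ with $c\in C_c^\infty(\G_0)$. Such a term, multiplied by $(t-t')^2$, extends smoothly along entire lines. Its form is therefore that of an operator of order $-3$ on $\R^{n+1}$, applied to $\tilde f$. Hence, for every $\eps>0$,
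\[
|B_{A'}(f,f)|\le\eps\|f\|_0^2+C_\eps\|\tilde f\|^2_{H^{-3/2}},
\]
and \eqref{eq:gard} holds for all $f$. By \eqref{eq:Hm1}, the map $f\mapsto\tilde f$ is compact from $\cH_-^0$ to $H^{-3/2}$. Its norm on the range of $1-\mathsf P$ thus tends to zero as $m_0\to\infty$, which concludes the proof.
\end{proof}

\subsection{An approximate intertwining relation}

The next statement replaces the exact relations of \cite[Proposition 2.14]{EMZ}. The \emph{rotation derivatives} of a form $S$ are $S$ itself and the forms obtained by iterating $S\mapsto S(\Omega\,\cdot,\cdot)+S(\cdot,\Omega\,\cdot)$. Those of $S_{a,a'}$ are bounded on $\cH^0_-$, by \eqref{eq:upper} and Lemma \ref{lem:amp}(c).

\begin{proposition}\label{prop:comm}
Let $S=S_{a,a'}$ with $a,a'$ admissible. For polynomials $f_1,f_2$, there is a finite decomposition
\begin{equation}\label{eq:comm}
S(f_1,\cL f_2)-S(\cL f_1,f_2)=\sum_iS_i(D_if_1,D_i'f_2)+E(f_1,f_2).
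\end{equation}
Each $S_i$ is a rotation derivative of some $S_{c,c'}$ with smooth amplitudes. The operators $D_i,D_i'$ belong to $\{1,\Omega_{ab},W\}$ and are not both $W$. The remainder satisfies
\[
|E(f_1,f_2)|\lesssim\|f_1\|_1\|f_2\|_0+\|f_1\|_0\|f_2\|_1 .
\]
If $g$, $a$ and $a'$ are even, then so are $c,c'$. In that case each rotation derivative of $E$ is also $O(\|f_1\|_{r+1}\|f_2\|_{-r})$ for every $r\in\R$.
\end{proposition}

\begin{proof}
Call \emph{good} any finite sum of terms $c\,D'f$, with $c$ a smooth amplitude and $D'$ one of $1$, $\Omega$, $W$, $\Omega\Omega$, $\Omega W$. Pairing the $\tau$-integral of a good term with some $R_{c'}f'$ gives terms allowed in the sum in \eqref{eq:comm}. Indeed, one factor $\Omega$ can be moved to the other argument at the cost of a rotation derivative. In the collar,
\begin{equation}\label{eq:Lcollar}
\cL=-(1-x^2)\partial_x^2-\frac{2\gamma+1}x\partial_x+(2\gamma+n+2)x\partial_x+\frac{\Delta_S}{1-x^2}+\lambda_0^2 .
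\end{equation}
By a partition of unity in $\mu$, there are two cases.

\emph{Amplitudes supported where $\mu$ is small.} Absorb $e_1$ into $a$, so that the measure is $\mu^{2\gamma+2}d\mu\,dw$. The operator
\[
\cT=-\mu^{-2\gamma-2}\partial_\mu\,\mu^{2\gamma+2}(1-\mu^2)\partial_\mu
\]
is symmetric for this measure on functions smooth up to $\mu=0$. In the variables $(x,u)=\mu(\sin\phi,-\cos\phi)$,
\[
\cM:=\cT+\mu^{-2}J=-\partial_x^2-\frac{2\gamma+1}x\partial_x-\partial_u^2+\mu^2\partial_\mu^2+(2\gamma+4)\mu\partial_\mu,
\]
where $\mu\partial_\mu=x\partial_x+u\partial_u$. For admissible $F$ we have $\int JF\,d\tau=0$. Therefore $\cT R_af=\int\cM(af)\,d\tau$, where $f$ is evaluated at $(x,y(\mu,w,\phi))$.

We expand $\cM(af)$ by the chain rule, writing
\[
\Gamma(F,F')=\partial_xF\,\partial_xF'+\partial_uF\,\partial_uF'-\mu^2\partial_\mu F\,\partial_\mu F' .
\]
The terms in which all derivatives fall on the first argument of $f$ equal $a\cL f$ plus good terms, by \eqref{eq:Lcollar}. The remaining terms are
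\[
-2a\Gamma(x,y^i)\partial_x\partial_{y^i}f-a\Gamma(y^i,y^j)\partial_{y^i}\partial_{y^j}f+\big(a\cM y^i-2\Gamma(a,y^i)\big)\partial_{y^i}f-2\Gamma(a,x)\partial_xf+(\cM a)f .
\]
Here $f$ is extended homogeneously of degree zero in $y\in\R^{n+1}$, so each $\partial_{y^i}$ is a smooth combination of the $\Omega_{ab}$. We have
\[
\partial_x=\sin\phi\,\partial_\mu+\mu^{-1}\cos\phi\,\partial_\phi,\qquad \partial_u=-\cos\phi\,\partial_\mu+\mu^{-1}\sin\phi\,\partial_\phi .
\]
Lemma \ref{lem:geo}(ii) and admissibility then give
\[
\Gamma(x,y^i)\in xC^\infty,\qquad\Gamma(y^i,y^j),\ \cM y^i,\ \Gamma(a,y^i)\in C^\infty,\qquad x^{-1}\Gamma(a,x),\ \cM a\in\mu^{-1}C^\infty .
\]
Consequently, with smooth $c_0$ and $c_1$,
\[
\cT R_af=R_a\cL f+\int(\text{good})\,d\tau+\mu^{-1}(R_{c_0}f+R_{c_1}Wf).
\]
Insert this, and the same formula for $a'$, into $\langle\cT R_af_1,R_{a'}f_2\rangle=\langle R_af_1,\cT R_{a'}f_2\rangle$. The terms containing $\mu^{-1}$ go into $E$. By \eqref{eq:upper} they are bounded by a multiple of
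\[
[f_1]_{1/2}[f_2]_{1/2}+[Wf_1]_1[f_2]_0+[f_1]_0[Wf_2]_1,
\]
and Proposition \ref{prop:chord} gives the required estimate. In the even case $a$ and $y$ are smooth functions of $(x^2,u,w)$. Then all the coefficients above are even, after division by $x$ in the two terms containing $\partial_x$, and no remainder is needed.

\emph{Amplitudes supported where $\mu\ge c>0$.} Let $\chi(x)$ equal $1$ near $x=0$. Take its support so small that $x=\mu\sin\phi$ and $|t|\ge1/2$ on it, for all the geodesics concerned. On functions of $x$ we then have
\[
J=-u^2\Big(\partial_x^2+\frac{2\gamma+1}x\partial_x\Big)+x\partial_x .
\]
The amplitude $c=\chi a(1-x^2)/u^2$ and the components of $y$ are admissible. So the chain rule shows that $J(cf)=a\chi\cL f+(\text{good})$, with even coefficients in the even case. Since $\int J(cf)\,d\tau=0$, both $S(\chi\cL f_1,f_2)$ and $S(f_1,\chi\cL f_2)$ belong to the sum in \eqref{eq:comm}.

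What remains is
\[
E(f_1,f_2)=S(f_1,(1-\chi)\cL f_2)-S((1-\chi)\cL f_1,f_2).
\]
Let $\chi_1\in C_c^\infty(M^\circ)$ equal $1$ near the support of $1-\chi$. The form $E(\chi_1\cdot,\chi_1\cdot)$ is that of a compactly supported operator of order $0$, because the principal symbols cancel. The same is true of its rotation derivatives, and \eqref{eq:loc} gives all the stated bounds for this part.

The rest of $E$ involves only pairs of distinct points, one of which lies in a compact subset of $M^\circ$. By Proposition \ref{prop:two}, after integration by parts its kernel relative to $\nu\otimes\nu$ is smooth on $M\times M$ and vanishes near the diagonal. Such a form is a $B_A$, so it is bounded on $\cH^0_-$. In the even case, $(\ell,t,t')\mapsto(z,z')$ is smooth, and the Jacobi field argument above shows that it is a local diffeomorphism at these pairs. So the kernel lies in $C^\infty(\overline\B\times\overline\B)$, and all the bounds hold.
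\end{proof}

\subsection{Proofs of Theorem \ref{thm:sob} and of the sufficiency of evenness}

\begin{lemma}\label{lem:mult}
Let $\Lambda>0$ be self-adjoint with discrete spectrum, and let $K$ be bounded. Suppose that $C=\Lambda^{-1}[\Lambda^2,K]\Lambda^{-1}$, defined by its matrix in an eigenbasis, is bounded. Then for $|\operatorname{Re}\alpha|\le r<1$,
\[
\|\Lambda^\alpha K\Lambda^{-\alpha}-K\|\le C_r(1+|\alpha|)^2\|C\| .
\]
\end{lemma}

\begin{proof}
Write $k(\xi)=(e^{\alpha\xi}-1)/(2\sinh\xi)=\int\hat k(\eta)e^{i\eta\xi}d\eta$. Then $\|\hat k\|_{L^1}\lesssim\|k\|_{H^1}\le C_r(1+|\alpha|)^2$. Comparing matrix entries gives $\Lambda^\alpha K\Lambda^{-\alpha}-K=\int\hat k(\eta)\Lambda^{i\eta}C\Lambda^{-i\eta}d\eta$.
\end{proof}

Since $(m-j+1)(j+1)\ge m+1$, we have
\begin{equation}\label{eq:Theta}
\Theta_{m,j}^{-1}\le(m+1)(j+1)^{|\gamma|}.
\end{equation}
By Young's inequality, this implies
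\begin{equation}\label{eq:L2}
f\in\cH^s_-\text{ for some }s>\tfrac12\ \text{ and }\ \Delta_S^kf\in\cH^0_-\text{ for all }k\quad\Longrightarrow\quad f\in L^2(\nu).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
Let $\Theta$ act by $\Theta_{m,j}$ on $V_{m,j}$. By Proposition \ref{prop:coer}, the operator $K=\Theta^{-1/2}(N+\mathsf P)\Theta^{-1/2}$ is bounded and invertible on $L^2(\nu)$. For $0<\delta\le1$ set
\[
\Lambda^2=\delta^2\cL+\Delta_S+\delta^{-2}.
\]
Write $\langle\Omega\rangle=(1+\Delta_S)^{1/2}$. Proposition \ref{prop:comm} for $S_{b,b}$, together with \eqref{eq:band} and the boundedness of the rotation derivatives, gives
\begin{align*}
|\langle[\cL,K]f_1,f_2\rangle|&\lesssim\|\cL^{1/2}f_1\|\,\|\langle\Omega\rangle f_2\|+\|\langle\Omega\rangle f_1\|\,\|\cL^{1/2}f_2\|,\\
|\langle[\Delta_S,K]f_1,f_2\rangle|&\lesssim\|f_1\|\,\|\langle\Omega\rangle f_2\|+\|\langle\Omega\rangle f_1\|\,\|f_2\| .
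\end{align*}
Each of $\delta\cL^{1/2}$, $\langle\Omega\rangle$ and $\delta^{-1}$ is at most $\Lambda$. Hence $\|\Lambda^{-1}[\Lambda^2,K]\Lambda^{-1}\|\lesssim\delta$, and Lemma \ref{lem:mult} gives
\begin{equation}\label{eq:small}
\|\Lambda^\alpha K\Lambda^{-\alpha}-K\|\le C_r(1+|\alpha|)^2\delta,\qquad|\operatorname{Re}\alpha|\le r<1 .
\end{equation}
Given $|s|<1$, it follows that $\Lambda^sK\Lambda^{-s}$ is invertible for small $\delta$. For fixed $\delta$ we have $\Lambda^2\asymp\cL$. So $N+\mathsf P\colon\cH^s_-\to\cH_+^s$ is an isomorphism, and $N$ is Fredholm of index zero between these spaces.

Let $f\in\cH_-^0$ and $Nf=0$. Then $f=(N+\mathsf P)^{-1}\mathsf Pf\in\cH_-^{3/4}$. For a rotation $\varpi$,
\[
U_\varpi^{-1}f=\big(U_\varpi^*NU_\varpi+\mathsf P\big)^{-1}U_\varpi^*\mathsf Pf .
\]
By Lemma \ref{lem:amp}(c), this is a smooth function of $\varpi$ with values in $\cH^0_-$. So $f\in L^2(\nu)$ by \eqref{eq:L2}. Equivalently, $x^{2\gamma+2}f\in x^{\gamma+1-n/2}L^2(M,dV_g)$. By \cite[Theorem 1]{Ep}, on a simple AH manifold $I$ is injective on $x^aL^2(M,dV_g)$ for every $a>-n/2$. Since $Tf=0$, we get $f=0$.

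This proves (b) for $0\le s<1$, and negative $s$ follows by duality. The nonnegative operator $\Theta^{-1/2}N\Theta^{-1/2}$ is thus invertible, which gives (a).
\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}$\Rightarrow$\textup{(d)} in Theorem \ref{thm:even}]
Let $g$ be even, and let $\mathcal C$ be the span of the rotation derivatives of the forms $S_{a,a'}$ with even amplitudes. The rotations commute with $\cL$ and $W$. So every $S\in\mathcal C$ satisfies \eqref{eq:comm}, with $S_i\in\mathcal C$ and $|E(f_1,f_2)|\lesssim\|f_1\|_{r+1}\|f_2\|_{-r}$ for all $r$.

Say that $\mathcal C$ has level $r$ if $|S(f_1,f_2)|\lesssim\|f_1\|_r\|f_2\|_{-r}$ for each $S\in\mathcal C$. Level $0$ is known. The right side of \eqref{eq:comm} is therefore $O(\|f_1\|_1\|f_2\|_1)$, and Lemma \ref{lem:mult} with $\Lambda=\cL^{1/2}$ gives the levels $\pm1/2$. If the levels $r-1$ and $r$ hold, then \eqref{eq:comm} and \eqref{eq:band} give
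\[
|S(f_1,\cL f_2)|\lesssim\|f_1\|_{r+1}\|f_2\|_{1-r}=\|f_1\|_{r+1}\|\cL f_2\|_{-r-1},
\]
which is level $r+1$. By induction and interpolation, $N\colon\cH_-^s\to\cH_+^s$ is bounded for all $s\ge0$.

Return to $K$ and $\Lambda$ from the previous proof. For $k\in\mathbb N$ we have, uniformly in $\delta$,
\[
\|\Lambda^{2k}f\|\asymp\delta^{2k}\|\cL^kf\|+\|\Delta_S^kf\|+\delta^{-2k}\|f\| .
\]
We have just shown that $K$ is bounded on the domain of $\cL^k$. It is bounded on that of $\Delta_S^k$ because its rotation derivatives are bounded. Hence $\Lambda^\alpha K\Lambda^{-\alpha}=O(1)$ on $\operatorname{Re}\alpha=2k$, uniformly in $\delta$. Apply the three lines theorem to the matrix entries of $e^{\alpha^2}(\Lambda^\alpha K\Lambda^{-\alpha}-K)$ between polynomials, using \eqref{eq:small} on $\operatorname{Re}\alpha=0$. This gives
\[
\|\Lambda^sK\Lambda^{-s}-K\|\lesssim\delta^{1-s/(2k)},\qquad0\le s<2k .
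\]
As before, $N\colon\cH_-^s\to\cH_+^s$ has index zero and is injective. Together with duality, this proves (b). Intersecting over $s$ gives (c), and (c) gives (d) with $e=1$.
\end{proof}

\section{Boundary behavior and the remaining proofs}\label{sec:bdry}

Let $(y_x,p_x)$ solve \eqref{eq:end} with initial value $(y,p)$, and let $\zeta_x$ be the corresponding value of $\zeta$. In the collar, $d\nu=x^{2\gamma+1}(1-x^2)^{(n-1)/2}dx\,dy$, with the round measure in $y$. Let $G\in C_c^\infty(\G)$ be independent of orientation. For small $x$ and $\psi\in C^\infty(\partial M)$, Santal\'o's formula gives
\begin{equation}\label{eq:back}
\int_{\Sph^n}(\vartheta x^{-n}I^\sharp G)(x,y)\,\psi(y)\,dy=2(1-x^2)^{-n/2}\int_{T^*\partial M}G(y,p)\,\frac{\psi(y_x)}{\zeta_x}\,d\Sigma .
\end{equation}
Changing variables to $(y_x,p_x)$ shows in particular that $\vartheta x^{-n}I^\sharp G\in C^\infty(M)$.

\subsection{Necessity of evenness}

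\begin{proof}[Proof of \textup{(d)}$\Rightarrow$\textup{(a)} in Theorem \ref{thm:even}]
Assume (d), and suppose that the first odd term in the Taylor series of $h_x^{-1}$ is $x^r\sk$, with $\sk\not\equiv0$. By \eqref{eq:end}, $y_x$ and $\zeta_x^{-1}$ have no odd terms below order $r+2$. Their terms of that order are
\[
\frac{x^{r+2}}{r+2}\,\sk(p,\cdot)\qquad\text{and}\qquad\frac{x^{r+2}}2\,\sk(p,p).
\]
Let $f\in C_c^\infty(M^\circ)$ and $G=\mu^{n-1-2\gamma}Tf$. By (d) and \eqref{eq:back}, the function
\[
x\mapsto\int G\,e(x,y_x)\psi(y_x)\zeta_x^{-1}d\Sigma
\]
has an even Taylor series. If $e$ had a first odd term $x^ie_i(y)$ with $i<r+2$, we would get $\int Ge_i\psi\,d\Sigma=0$. This fails for $\psi=e_i$ and $0\le f\not\equiv0$. So $e$ has no such term. Take the coefficient of $x^{r+2}$, and rename $e|_{\partial M}\psi$ as $\psi$. Since $f$ is arbitrary, we obtain
\begin{equation}\label{eq:obs}
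I^\sharp\Big(\mu^{n-1-2\gamma}\big[2\sk(p,d\psi)+(r+2)\sk(p,p)\psi+c(y)\psi\big]\Big)=0\quad\text{in }M^\circ
\end{equation}
for all $\psi$, where $c$ is a fixed smooth function.

Choose coordinates centered at a boundary point where $\sk\ne0$, in which $h_0$ is Euclidean at that point. From now on $\sk$ denotes its value there. Evaluate \eqref{eq:obs} at $(x,y)=(\eps,0)$ with $\psi(y)=\Psi(y/\eps)$, where $\Psi\in C_c^\infty(\R^n\setminus0)$. After dilation by $1/\eps$, the metric converges smoothly to that of the hyperbolic half-space. There, the geodesic through $(1,0)$ that starts at $Y$ has $p=-2Y/(1+|Y|^2)$ and $\mu=1/|p|$. The measure on directions is a constant times $(1+|Y|^2)^{-n}dY$.

By Proposition \ref{prop:two}, exactly one geodesic through $(\eps,0)$ starts at each boundary point. So only perturbations of these model geodesics contribute. The first two terms in the bracket of \eqref{eq:obs} scale as $\eps^{-2}$, and the third drops out in the limit. With $\beta=2\gamma+1-n$, we obtain
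\[
\int\frac{|Y|^\beta}{(1+|Y|^2)^{2\gamma+2}}\Big(-\sk(Y,d\Psi)+\frac{(r+2)\sk(Y,Y)}{1+|Y|^2}\Psi\Big)dY=0 .
\]
Integrating by parts, this says that
\[
\tr\sk+\sk(Y,Y)\Big(\frac\beta{|Y|^2}+\frac{r-4\gamma-2}{1+|Y|^2}\Big)=0,\qquad Y\ne0 .
\]
Varying $|Y|$ along a ray where $\sk(Y,Y)\ne0$ forces $r=4\gamma+2=2(n+\beta)$. Then $\tr\sk+\beta\,\sk(Y,Y)=0$ for $|Y|=1$. Averaging over the sphere gives $(n+\beta)\tr\sk=0$. Since $r\neq0$, we get $\tr\sk=0$, and hence $\beta=0$. Thus $r=2n$, which contradicts the fact that $r$ is odd.
\end{proof}

\subsection{Proof of Theorem \ref{thm:phg}}\label{sec:phg}

Let $\cA^a$ denote the functions that are smooth in $M^\circ$ and are $O(x^a)$ with all their derivatives by $x\partial_x$ and $\partial_y$. We use the same notation with $\mu$ in place of $x$. Below, $\eps>0$ is arbitrary.

\emph{The forward map.} Let $f\in\cA^a$ with $a>-2\gamma-2$. By Lemma \ref{lem:geo} we may differentiate $R_bf$ under the integral sign. So $R_bf$ is smooth on $\G$, and near $\mu=0$,
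\[
R_bf-\mathsf Af(\mu,y_*)\in\cA^{a+1},\qquad\mathsf Af(\mu,y):=\int f(\mu\sin\phi,y)\,d\tau\in\cA^a .
\]
If $f\in\cP$, Taylor expansion in $\mu$ shows that $R_bf\in\Aphg(\Gb)$, with exponents in $\operatorname{Re}\lambda>-\gamma-1$.

Let $\chi(\mu)$ be a cutoff with small support, equal to $1$ near $0$. By \eqref{eq:back}, $R_b^*(1-\chi)R_bf\in C^\infty(M)$. For the other part, note that $\mu^{2\gamma+2}d\mu\,d\tau=x^{2\gamma+1}dx\,du$. For fixed $(\mu,\phi)$ the map $w\mapsto y$ is a submersion, and at $\mu=0$ it is the bundle projection. Integrating over its fibers gives
\begin{equation}\label{eq:push}
Nf-\int_\R H\,du\in C^\infty(M),\qquad H(\mu,\phi,y)-c(y)\chi(\mu)\mathsf Af(\mu,y)\in\cA^{a+1}.
\end{equation}
Here $c$ is smooth and positive, and the integral is taken at fixed $(x,y)$. The function $H$ is smooth in $\phi\in[0,\pi]$ and vanishes for large $\mu$. If $f\in\cP$, it is polyhomogeneous in $\mu$ with exponents in $\operatorname{Re}\lambda>-\gamma-1$.

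Write $\hat f(\lambda)=\int_0^\infty x^{-\lambda}f\,dx/x$ for the Mellin transform. For any such $H\in\cA^a$, and $\operatorname{Re}\lambda<\min(a,-1)$, polar coordinates give
\begin{equation}\label{eq:mellin}
\Big(\int H\,du\Big)^{\wedge}(\lambda+1)=\int_0^\pi\hat H(\lambda,\phi)\sin^{-\lambda-2}\phi\,d\phi .
\end{equation}
Expand $\hat H$ in Taylor series at $\phi=0$ and $\phi=\pi$. The right side then continues meromorphically as far as $\hat H$ does, with rapid decay on vertical lines. The integration in $\phi$ raises the order of the poles by at most one at $\lambda=-1,0,1,\dots$, and creates no others. Mellin inversion gives $\int H\,du\in C^\infty(M)+\cA^{a+1-\eps}$, and also $N\cP\subset C^\infty(M)+x\cP$. Injectivity on $\cP\subset L^2(\nu)$ follows from Theorem \ref{thm:sob}.

\emph{Conormality of the solution.} Let $F\in C^\infty(M)+x\cP$. Then $F\in\Cev(M)+\cA^a$ for some $a\in(-\gamma,1]$. The piece $F_i$ of an element of $\cA^a$ supported in $x\asymp2^{-i}$ satisfies $\|\cL^k\Delta_S^lF_i\|\lesssim2^{i(2k-a-\gamma-1)}$. By interpolation and \eqref{eq:Theta}, $\cA^a$ embeds continuously in $\cH^s_+$ for $s<a+\gamma+\frac12$. So Theorem \ref{thm:sob} gives a solution $f\in\cH_-^s$ of $Nf=F$, for some $s\in(\frac12,1)$.

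The adjoints $U_\varpi^*$, $\varpi\in SO(n+1)\times\R$, act smoothly on $\Cev(M)$ and on $\cA^a$. By Lemma \ref{lem:amp}(c),
\[
U_\varpi^{-1}f=(U_\varpi^*NU_\varpi)^{-1}U_\varpi^*F
\]
is smooth in $\varpi$ with values in $\cH^0_-$. Thus all derivatives of $f$ by $W$ and $\Omega$ lie in $\cH^0_-$. In particular $f$ is smooth in the open collar, and $f\in L^2(\nu)$ by \eqref{eq:L2}. Interior ellipticity of $N$ shows that $f$ is smooth in all of $M^\circ$.

Consider the dyadic pieces $f_i$ of $f$ in the variables $(2^ix,y)$. They satisfy $\|f_i\|_{L^2}\lesssim2^{i(\gamma+1)}$. The elements of $\cH_-^0$ are functionals on $C^\infty(\overline\B)$ of a fixed finite order, so we also have $\|f_i\|_{H^k}\le C_k2^{iL}$ with $L$ independent of $k$. Interpolation and Sobolev embedding give $f\in\cA^{-\gamma-1-\eps}$.

\emph{The expansion.} It suffices to prove the following claim.
\begin{quote}
If $f\in\cA^a\cap L^2(\nu)$ with $a>\max(-2\gamma-2,-\gamma-\frac32)$, and $Nf\in C^\infty(M)+x\cP$, then $f\in\cP+\cA^{a+1/2}$.
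\end{quote}
Indeed, by the forward mapping property we may then subtract the part in $\cP$ and repeat. This gives $f\in\cP+\cA^a$ for all $a$, so $f\in\cP$.

For the claim, we may assume that $f$ is supported in the collar. By \eqref{eq:push} and \eqref{eq:mellin},
\[
\int\chi\,\mathsf Af\,du\in\Aphg(M)+\cA^{a+2-\eps}.
\]
Put $\mathsf b(\alpha)=\int_0^\pi\sin^{\alpha-1}\phi\,d\phi=\sqrt\pi\,\Gamma(\frac\alpha2)/\Gamma(\frac{\alpha+1}2)$. In each vertical strip, $1/\mathsf b$ has finitely many poles and polynomial growth. By \eqref{eq:mellin}, the Mellin transform of the displayed function at $\lambda+1$ is $\mathsf b(-\lambda-1)(\chi\mathsf Af)^\wedge(\lambda)$. Hence $(\chi\mathsf Af)^\wedge$ continues to $\operatorname{Re}\lambda<a+1-\eps$, with finitely many poles and rapid decay.

As $\mu\to\infty$, the function $\mathsf Af$ and its derivatives by $\mu\partial_\mu$ and $\partial_y$ are $O(\mu^{-2\gamma-2})$. So $((1-\chi)\mathsf Af)^\wedge$ is holomorphic and rapidly decaying for $\operatorname{Re}\lambda>-2\gamma-2$. Finally,
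\[
(\mathsf Af)^\wedge(\lambda)=\mathsf b(\lambda+2\gamma+2)\hat f(\lambda),\qquad-2\gamma-2<\operatorname{Re}\lambda<a .
\]
Thus $\hat f$ continues in the same way, and $f\in\Aphg(M)+\cA^{a+1/2}$. Both $f$ and the remainder lie in $L^2(\nu)$, so the polyhomogeneous part lies in $\cP$. This proves the claim and the theorem. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:sv}]
By Theorem \ref{thm:sob}(a) and the min-max principle, $\sigma_i(T)^2$ is comparable to the $i$-th largest of the numbers $\Theta_{m,j}$, counted with multiplicity $\dim V_{m,j}\asymp(j+1)^{n-1}$. We count those that are at least $1/R$. Put $a=m-j+1$.

If $n=1$ or $\gamma<0$, the condition is $a\le m+1\le(Ra^\gamma)^{1/(1+\gamma)}$. The count is therefore comparable to $\sum_{a\le R}(Ra^\gamma)^{n/(1+\gamma)}$. In the three cases of the statement, this is comparable to $R^{n+1}$, $R^{n+1}\log R$ and $R^{n/(1+\gamma)}$ respectively.

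If $n\ge2$ and $\gamma\ge0$, all indices with $m+1\le R$ are counted. Every counted index has $a\le(m+1)\exp(1-(m+1)/R)$. So the count is comparable to $R^{n+1}$. Inverting these relations gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:back}]
Given $F\in\Aphg(M)$, choose $\gamma$ so large that $\vartheta x^{-n}F\in x\cP$. Theorem \ref{thm:phg} gives $f\in\cP$ with $Nf=\vartheta x^{-n}F$. Then $G=\mu^{n+1}R_bf$ is polyhomogeneous and $I^\sharp G=F$.

If $g$ is even and $F\in x^n\Cev(M)$, Theorem \ref{thm:even} gives $f\in\Cev(M)$. By Lemma \ref{lem:geo}(v), near $\mu=0$ the integrand of $R_bf$ is a smooth function of $(\mu^2,\mu t,w)$. Since $d\tau$ is invariant under $t\mapsto-t$, we get $R_bf\in\Cev(\Gb)$.
\end{proof}

\end{document}
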